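\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\perm}[1]{\langle #1\rangle}

\begin{document}
\title{The Hecke relations in bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

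\begin{abstract}
Let $\Gamma$ be a torsion-free group commensurated by a group $S$, and let $B$ be an $S$-$C^*$-algebra. Mesland and \c{S}eng\"un defined Hecke operators in $KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)$ and asserted that they multiply as in Shimura's Hecke ring. We show that this fails for a Hilbert modular group, and we compute the defect in general. If $\Gamma$ has cohomological dimension $n$, and either $B$ is proper or $\Gamma$ has the Haagerup property, the defect is killed by the Todd denominator $\prod_p p^{\lfloor n/(2p-2)\rfloor}$. This constant is optimal for every $n$. For an irreducible lattice in a semisimple Lie group, the nontrivial Hecke relations hold rationally for all $B$ exactly when no noncompact simple factor has property (T). Finally, we construct natural integral actions of spherical Hecke algebras: for $SL_m$ with arbitrary coefficients, and for all simply connected groups with proper coefficients, away from the primes $p\leq n/2+1$.
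\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a torsion-free discrete subgroup of a locally compact group $G$, and let $S$ be a group lying between $\Gamma$ and its commensurator. Given an $S$-$C^*$-algebra $B$, Mesland and \c{S}eng\"un \cite{MS1} attached an analytic Hecke operator $[T_g]$ to each $g\in S$. Sending $\Gamma g^{-1}\Gamma$ to $[T_g]$ defines an additive map
\[T_B:\Z[\Gamma,S]\to KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)\]
on Shimura's Hecke ring \cite{Shimura}. The main result of \cite{MS2}, its Theorem 4.8, states that $T_B$ is always a ring homomorphism, and it has since been quoted in this form \cite{Song}. We show that this statement is false, prove a sharp version of it, and recover integral Hecke module structures for congruence groups.

The difficulty is easy to describe. On cohomology, the Hecke relations hold because restriction followed by transfer is multiplication by the degree; see \cite{Yoshida}. In $K$-theory this composition is multiplication by a permutation bundle, which need not be stably trivial.

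In Section \ref{product} we enlarge the Hecke ring to a ring $\cR(\Gamma,S)$ whose structure constants are representations. Rings of this kind appear in \cite[\S8.3]{DK}. For every $B$ we construct a ring homomorphism $\Phi_B$ on $\cR(\Gamma,S)$ and obtain the exact formula
\[T_B(a)\,T_B(b)=T_B(ab)+\Phi_B(\delta(a,b)),\]
where $\delta(a,b)$ is an explicit family of virtual permutation representations (Theorem \ref{formula}). The last term is nonzero for the level $3$ subgroup of $SL_2(\Z[\sqrt2])$, both on the $K$-homology of $C^*_r(\Gamma)$ and on the $K$-theory of the Borel--Serre compactification (Example \ref{hilbert}).

In Section \ref{todd} we bound the defect. Put
\[\mu_n=\prod_{p\text{ prime}}p^{\lfloor n/(2p-2)\rfloor}.\]
This is the denominator of the Todd polynomial of degree $\lfloor n/2\rfloor$, and it equals $1,2,12,24,720$ for $n=0,2,4,6,8$. Suppose that $\operatorname{cd}\Gamma\leq n$, and that $B$ is proper or $\Gamma$ has the Haagerup property. Theorem \ref{bound} says that
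\[\mu_n\,\bigl(T_B(a)T_B(b)-T_B(ab)\bigr)=0\qquad\text{for all }a,b\in\Z[\Gamma,S],\]
and that for each $n$ no smaller positive constant works, even with $B=\C$. The topological lemma behind this is elementary and may be known. Bounds of the same kind for characteristic classes of coverings are in \cite{FM}.

In Section \ref{kazhdan} we allow arbitrary coefficients. For finitely presented $\Gamma$ we determine all the relations that the operators satisfy for every $B$ (Theorem \ref{universal}). The proof combines an argument of Skandalis \cite{Sk} with the Rips construction of Belegradek and Osin \cite{BO}. Now let $\Gamma$ be an irreducible lattice in a centre-free semisimple Lie group without compact factors, and suppose it is not normal in $S$. We prove that $T_B\otimes\Q$ is multiplicative for every $B$ \emph{if and only if} each simple factor is locally isomorphic to some $SO(m,1)$ or $SU(m,1)$ (Theorem \ref{dichotomy}).

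In Section \ref{spherical} we take $\Gamma$ to be a congruence subgroup of a simply connected group and $\Z[\Gamma,S]$ to be its unramified Hecke algebra. We modify $T_B$ to a ring homomorphism
\[\widetilde T_B:\Z[\Gamma,S]\to KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma),\]
natural in $B$, with no prime inverted in the coefficients (Theorem \ref{integral}). For $SL_m$ over a number field this works for every $B$. For other groups it works for the coefficients of Section \ref{todd}, once the Hecke operators at primes $p\leq n/2+1$ are omitted. We do not know whether these two restrictions are needed.

\subsection*{Set-up and notation}
Throughout, $S$ is a countable group and $\Gamma\subset S$ is a torsion-free commensurated subgroup. We put $\Omega=S/\Gamma$, with base point $o$, and write $\Gamma_g=\Gamma\cap g\Gamma g^{-1}$ for the stabiliser of $(o,go)$. The double coset $[g]=\Gamma g\Gamma$ is viewed as the matrix on $\Omega\times\Omega$ whose $(so,to)$ entry is $1$ if $s^{-1}t\in\Gamma g\Gamma$ and $0$ otherwise. Shimura's product is then matrix multiplication. Numbering in \cite{MS2} refers to the arXiv version.

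Coefficient algebras are separable. Kasparov products are written by juxtaposition, from left to right, exterior products by $\times$, and reduced descent by $j$. We use the standard properties of induction and descent \cite[\S\S2--3]{Kas}. In particular, for $\Lambda\subset S$ the algebra $(\Ind_\Lambda^S D)\rtimes_rS$ is Morita equivalent to $D\rtimes_r\Lambda$, this equivalence turns $j_S\circ\Ind$ into $j_\Lambda$, and $\Ind(x|_\Lambda\times y)=x\times\Ind y$.

For a group $\Lambda$, let $R(\Lambda)$ be the ring of virtual finite-dimensional unitary representations with finite image. For a finite $\Lambda$-set $Y$ we put
\[\perm{Y}=[\C Y]-|Y|\in R(\Lambda).\]

\section{The product formula}\label{product}

We first compute the product of two analytic Hecke operators, and then show by an example that it can differ from the Shimura product.

\subsection{Hecke bundles}
A \emph{Hecke bundle} is an $S$-equivariant family $V=(V_{x,y})$ of finite-dimensional Hilbert spaces on $\Omega\times\Omega$ which vanishes outside finitely many orbits, and on whose fibres the stabilisers act with finite image. Each row and each column of $V$ has finitely many nonzero entries. The convolution
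\[(V*W)_{x,z}=\bigoplus_{y\in\Omega}V_{x,y}\otimes W_{y,z}\]
makes the Grothendieck group
\[\cR(\Gamma,S)=\bigoplus_{\Gamma g\Gamma}R(\Gamma_g)\]
a unital ring. Taking dimensions is a ring homomorphism $\dim:\cR(\Gamma,S)\to\Z[\Gamma,S]$. It has an additive section $\iota$, sending $[g]$ to the trivial line bundle on the orbit of $(o,go)$. Define the \emph{defect}
\[\delta(a,b)=\iota(a)*\iota(b)-\iota(ab).\]
It is biadditive, and on double cosets its fibres are
\begin{equation}\label{fibres}
\delta([g],[h])_{x,z}=\perm{Y_{x,z}},\qquad Y_{x,z}=\{y\in\Omega:[g](x,y)=[h](y,z)=1\}.
\end{equation}
In particular,
\begin{equation}\label{diagonal}
\delta([g],[g^{-1}])_{o,o}=\perm{\Gamma/\Gamma_g}.
\end{equation}

\begin{theorem}\label{formula}
For every $S$-algebra $B$ there is a unital ring homomorphism
\[\Phi_B:\cR(\Gamma,S)\to KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)\]
with the following properties.
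\begin{enumerate}
\item[(a)] $\Phi_B\circ\iota=T_B$. Hence $T_B(a)T_B(b)=T_B(ab)+\Phi_B(\delta(a,b))$.
\item[(b)] On the summand $R(\Gamma_g)$ we have $\Phi_B(\xi)=u\;j_{\Gamma_g}(1_B\times\xi)\;v$, for classes $u,v$ independent of $\xi$. For $g=1$ we have $\Phi_B(\xi)=j_\Gamma(1_B\times\xi)$.
\item[(c)] $\Phi_A(V)\,j_\Gamma(x)=j_\Gamma(x)\,\Phi_B(V)$ for all $x\in KK^S_*(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_V$ be the Hilbert $C_0(\Omega)$-module with fibre $\bigoplus_xV_{x,y}$ at $y$. Let $f\in C_0(\Omega)$ act from the left on $V_{x,y}$ by $f(x)$. This action is by compact operators, and $E_V\otimes_{C_0(\Omega)}E_W=E_{V*W}$. So $V\mapsto[E_V]$ is a unital ring homomorphism to $KK_0^S(C_0(\Omega),C_0(\Omega))$. The indicator function of $o$ is a full projection in the multiplier algebra of $C_0(\Omega,B)\rtimes_rS$, with corner $B\rtimes_r\Gamma$. We define $\Phi_B(V)$ to be the image of $j_S([E_V]\times1_B)$ under this Morita equivalence. Each step is additive and multiplicative.

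Cutting down the descended module by this projection shows that $\Phi_B(V)$ is represented by the completion of the finitely supported sections $S\ni s\mapsto\Psi(s)\in V_{o,so}\otimes B$. The algebra $C_c(\Gamma,B)$ acts on both sides by convolution, and the inner product is
\[\langle\Psi,\Psi'\rangle(\gamma)=\sum_{s\in S}s^{-1}\bigl(\langle\Psi(s),\Psi'(s\gamma)\rangle\bigr).\]
For $V=\iota[g^{-1}]$ this is the bimodule $C_c(\Gamma g^{-1}\Gamma,B)$, which represents $[T_g]$ by \cite[Lemma 4.3]{MS2}. This proves (a).

Suppose $V$ is supported on the orbit $O\cong S/\Gamma_g$ of $(o,go)$. Then $E_V$ is a tensor product of three correspondences: pull-back along the first projection $O\to\Omega$, the bimodule of sections of $V$ over $O$, and summation along the second projection. The middle one is induced from the representation $V_{o,go}$ of $\Gamma_g$. The outer ones do not depend on $V$, and are identities if $g=1$. This proves (b).

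Finally, (c) follows by descent from the commutativity of the exterior product of $[E_V]$ and $x$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.8]{MS2} breaks down at Lemma 4.6 there, where the map $\omega$ is not well defined. The stabiliser of $[g,g^{-1}]\in\Gamma g\Gamma\times_\Gamma\Gamma g^{-1}\Gamma$ in $\Gamma\times\Gamma$ is a diagonal copy of $\Gamma_g$, not of $\Gamma$. So the part of this set lying over the trivial double coset is a single orbit, rather than $[\Gamma:\Gamma_g]$ copies of $\Gamma$. Formula \eqref{diagonal} records the difference. The compatibility of each individual operator with descent, proved in \cite[Section 5]{MS2}, is unaffected; it is the case $V=\iota[g]$ of (c).
\end{remark}

The next two lemmas isolate the term \eqref{diagonal} and detect it.

\begin{lemma}\label{tree}
Suppose that $S$ acts on a tree, that $\Gamma$ fixes a vertex $v$, and that $gv$ is adjacent to $v$. Suppose also that the stabilisers of $gv$ and $g^{-1}v$ in $\Gamma$ are $\Gamma_g$ and $\Gamma_{g^{-1}}$. Then
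\[T_B[g]\,T_B[g^{-1}]-T_B([g][g^{-1}])=j_\Gamma(1_B\times\perm{\Gamma/\Gamma_g}).\]
\end{lemma}

\begin{proof}
Write $x\mapsto\bar x$ for the map $so\mapsto sv$. By hypothesis it sends $\{y:[g](x,y)=1\}$ injectively into the neighbours of $\bar x$, and $\{x:[g](x,y)=1\}$ injectively into the neighbours of $\bar y$. Here $Y_{x,z}=\{y:[g](x,y)=[g](z,y)=1\}$. If this set is nonempty and $x\neq z$, then $\bar x\neq\bar z$. Distinct vertices have at most one common neighbour, so $|Y_{x,z}|=1$ and $\perm{Y_{x,z}}=0$. Thus the defect is supported on the diagonal, and Theorem \ref{formula} applies.
\end{proof}

\begin{lemma}\label{detect}
Suppose that $\Gamma$ has the Haagerup property and a finite classifying complex $M$. If $\xi\in R(\Gamma)$ and $j_\Gamma(\xi)$ acts as zero on $K^0(C^*_r\Gamma)$, then the flat virtual bundle of $\xi$ vanishes in $K^0(M)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is $K$-amenable \cite{HK,Tu}, so $K^0(C_r^*\Gamma)\cong K^0(C^*\Gamma)=KK_0^\Gamma(\C,\C)$. On the last group $j_\Gamma(\xi)$ acts as multiplication by $\xi$. Applying it to the unit gives $\xi=0$ in $KK_0^\Gamma(\C,\C)$. Hence $j_\Gamma(1_{C_0(\widetilde M)}\times\xi)=0$. This class acts on $K^0(M)$ as multiplication by the flat bundle.
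\end{proof}

\begin{example}\label{hilbert}
Let $\cO=\Z[\sqrt2]$ and let $\Gamma$ be the principal congruence subgroup of level $3$ in $SL_2(\cO)$. It is torsion-free and embeds as a lattice in $PSL_2(\R)^2$, so it has the Haagerup property. The element $\varpi=2+\sqrt2$ is totally positive of norm $2$. Let $S$ be generated by $\Gamma$ and $g=\operatorname{diag}(\varpi,1)$ in $PGL_2(\Q(\sqrt2))$.

The groups $\Gamma_g$ and $\Gamma_{g^{-1}}$ consist of the elements of $\Gamma$ whose upper right, respectively lower left, entry is divisible by $\varpi$. So Lemma \ref{tree} applies to the Bruhat--Tits tree at $\varpi$. Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Since $u(3)$ and its transpose generate $SL_2(\mathbf F_2)$ modulo $\varpi$, we have $\Gamma/\Gamma_g=\mathbf P^1(\mathbf F_2)$. The determinant of $\perm{\Gamma/\Gamma_g}$ is the sign character $\chi$ of this action, and $\chi(u(3))=-1$.

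Choose a unit $\epsilon\equiv1\pmod 3$ of infinite order. For $b\in3\cO$, the commutator of $\operatorname{diag}(\epsilon,\epsilon^{-1})$ and $u(b)$ is $u((\epsilon^2-1)b)$. Hence $u(3)$ has finite order in the abelianisation of $\Gamma$. It follows that $\chi$ is not of the form $e^{2\pi if}$ with $f\in\operatorname{Hom}(\Gamma,\R)$, so its flat line bundle is nontrivial. Thus $\perm{\Gamma/\Gamma_g}\neq0$ in $K^0(\overline M)$, where $\overline M=\Gamma\backslash\overline X$ is the Borel--Serre compactification. We conclude that
\[T_B[g]\,T_B[g^{-1}]\neq T_B([g][g^{-1}]).\]
For $B=C_0(\overline X)$ the two sides differ on the trivial bundle in $K^0(\overline M)$. For $B=\C$ they differ on $K^0(C_r^*\Gamma)$, by Lemma \ref{detect}.
\end{example}

\section{The optimal bound for the defect}\label{todd}

In this section we bound the order of the defect in terms of the dimension of $\Gamma$ alone. Fix $n\geq0$ and put $k=\lfloor n/2\rfloor$, so that $\mu_n=\prod_\ell\ell^{\lfloor k/(\ell-1)\rfloor}$.

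\subsection{Null representations}
Let $F$ be a finite group. We call $\xi\in R(F)$ \emph{$n$-null} if its flat bundle pulls back to zero in $K^0(M)$ under every map $M\to BF$ from a finite complex of dimension at most $n$. For a general group $\Lambda$, an element of $R(\Lambda)$ is $n$-null if it is inflated from an $n$-null element of a finite quotient.

The $n$-null elements form an ideal which is stable under restriction along homomorphisms. It is also stable under induction from subgroups of finite index. Indeed, induction corresponds to transfer along a finite covering \cite{Atiyah}, and a covering has the dimension of its base. Each fibre of $V*W$ is a sum of representations induced from products $V_{x,y}\otimes W_{y,z}$. Therefore the elements of $\cR(\Gamma,S)$ with $n$-null fibres form a two-sided ideal $\cN_n$.

\begin{lemma}\label{null}
Let $F$ be a finite group and let $\xi\in R(F)$ be an integral combination of classes $\perm Y$.
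\begin{enumerate}
\item[(a)] The element $\mu_n\xi$ is $n$-null.
\item[(b)] Let $p>n/2+1$ be prime. If the character of $\xi$ vanishes on all elements of $\ell$-power order, for every prime $\ell\neq p$, then $\xi$ is $n$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\to BF$ be a map from a connected finite complex of dimension at most $n$. Let $P$ be a Sylow $\ell$-subgroup, and let $\pi:M'\to M$ be the covering with fibre $F/P$. The map $\pi_!\pi^*$ is multiplication by $\pi_!1$, which is $[F:P]$ plus a nilpotent element. So $\pi^*$ is injective on $K^0(M)\otimes\Z_{(\ell)}$, and vanishing at $\ell$ can be tested on $P$.

For (a) it thus suffices to show that $\ell^e\perm{P/Q}$ is $n$-null for every $Q\subset P$, where $e=\lfloor k/(\ell-1)\rfloor$. If $Q\neq P$, choose $Q'\subset P$ containing $Q$ as a normal subgroup of index $\ell$. Then
\[\perm{P/Q}=\Ind_{Q'}^P\perm{Q'/Q}+\ell\,\perm{P/Q'}.\]
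By induction on the index we are reduced to $\eta=\perm{C_\ell}$, where the cyclic group $C_\ell$ acts on itself. Let $L$ be a faithful character of $C_\ell$. The character of $\eta$ is $0$ at the identity and $-\ell$ elsewhere, so
\[\eta^2=-\ell\eta,\qquad\eta=-\prod_{i=1}^{\ell-1}(1-L^i).\]
Hence $\ell^e\eta=\pm\eta^{e+1}$ is, up to sign, a product of $(\ell-1)(e+1)\geq k+1$ classes which vanish on the $1$-skeleton. The skeletal filtration of $K^0$ is multiplicative \cite{Atiyah}, so this product vanishes on the $(2k+1)$-skeleton. This proves (a).

In (b), the restriction of $\xi$ to a Sylow $\ell$-subgroup is zero for $\ell\neq p$. At the prime $p$ we apply (a), since $p\nmid\mu_n$.
\end{proof}

\begin{definition}
An $S$-algebra is \emph{$KK$-proper} if it is a retract, in the category $KK^\Gamma$, of a proper $\Gamma$-algebra.
\end{definition}

The algebra $C_0(X)$ is $KK$-proper whenever $\Gamma$ acts properly on $X$. If $\Gamma$ has the Haagerup property, then $\C$ is a $KK^\Gamma$-retract of a proper algebra \cite{HK}, and so every $S$-algebra is $KK$-proper.

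\begin{proposition}\label{kill}
If $\operatorname{cd}\Gamma\leq n$ and $B$ is $KK$-proper, then $\Phi_B(\cN_n)=0$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\Gamma$ have finite index and let $\xi\in R(\Lambda)$ be $n$-null. By Theorem \ref{formula}(b), it is enough to show that $1_B\times\xi=0$ in $KK_0^\Lambda(B,B)$. Exterior products commute, so we may assume that $B$ is proper, over a proper $\Gamma$-space $Z$.

Write $\xi=\rho_+-\rho_-$, where $\rho_\pm$ are representations of a finite quotient $F$ on which $\xi$ is $n$-null. After adding trivial representations to both, their flat bundles are isomorphic over the $n$-skeleton of a model of $BF$ of finite type. The map $B\Lambda\to BF$ deforms into this skeleton. For $n\geq2$ this holds because the obstructions lie in cohomology groups of $\Lambda$ in degrees above $n$, and for $n\leq1$ because $\Lambda$ is free.

As $\Lambda$ is torsion-free, it acts freely on $Z$, and there is an equivariant map $Z\to E\Lambda$. We obtain a continuous family of unitaries $w(z):\rho_+\to\rho_-$ with
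\[w(\lambda z)=\rho_-(\lambda)w(z)\rho_+(\lambda)^{-1}.\]
Since $C_b(Z)$ acts on $B$ by central multipliers, $w$ defines an equivariant unitary isomorphism of bimodules $B\otimes\rho_+\cong B\otimes\rho_-$.
\end{proof}

\begin{theorem}\label{bound}
\begin{enumerate}
\item[(a)] Suppose that $\operatorname{cd}\Gamma\leq n$ and that $B$ is $KK$-proper. Then
\[\mu_n\bigl(T_B(a)T_B(b)-T_B(ab)\bigr)=0\qquad\text{for all }a,b\in\Z[\Gamma,S].\]
In particular, $T_B$ becomes a ring homomorphism once the primes $p\leq n/2+1$ are inverted.
\item[(b)] For every $n$ there is a pair $\Gamma\subset S$, where $\Gamma$ has the Haagerup property and $\operatorname{cd}\Gamma\leq n$, and there is $g\in S$, such that $(T_\C[g])^2-T_\C([g]^2)$ has order exactly $\mu_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{fibres} and Lemma \ref{null}(a) we have $\mu_n\delta(a,b)\in\cN_n$. So (a) follows from Theorem \ref{formula} and Proposition \ref{kill}.

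For (b) we may assume $k\geq1$. For a prime $\ell\leq k+1$, let $X_\ell$ be the $2k$-skeleton of the lens space $S^{2k+1}/C_\ell$ with its standard cell structure. We have
\[K^0(S^{2k+1}/C_\ell)=\Z[L]/(L^\ell-1,(L-1)^{k+1})\]
by \cite[\S2.7]{AtiyahK}. This ring injects into $K^0(X_\ell)$ because $\widetilde K^0(S^{2k+1})=0$. It maps onto $\Z[\zeta_\ell]/(1-\zeta_\ell)^{k+1}$, and $\eta=\perm{C_\ell}$ goes to $-\ell$. Since $(\ell)=(1-\zeta_\ell)^{\ell-1}$, this image has additive order $\ell^{\lfloor k/(\ell-1)\rfloor}$.

Let $N$ be the product of the primes $\ell\leq k+1$ and let $X=\bigvee_\ell X_\ell$. The inclusions $C_\ell\subset C_N$ define a surjection $\pi_1X\to C_N$. The restriction of $\perm{C_N}$ to $C_\ell$ is $(N/\ell)\eta$, and $N/\ell$ is prime to $\ell$. Hence the order of $\perm{C_N}$ in $K^0(X)$ is divisible by $\mu_n$.

Triangulate $X$ up to homotopy, without raising its dimension. Leary's metric Kan--Thurston theorem \cite[Theorem A]{Leary} gives a homology isomorphism $M\to X$, where $M$ is a finite locally CAT(0) cubical complex of dimension $2k$. (In Leary's notation, $M=T_X^\tau$.) This map is an isomorphism on $K$-theory. The group $\Gamma=\pi_1M$ has classifying space $M$, and it has the Haagerup property since it acts properly on a CAT(0) cube complex. It surjects onto $C_N$; let $\Lambda$ be the kernel.

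Put $S=\Gamma*_\Lambda(\Lambda\times C_2)$ and let $g$ generate $C_2$. By Bass--Serre theory, $\Omega$ is the vertex set of an $N$-regular tree in which $o$ and $go$ are adjacent, and $\Gamma_g=\Lambda$. So $\Gamma$ is commensurated, and Lemma \ref{tree} gives
\[(T_\C[g])^2-T_\C([g]^2)=j_\Gamma\perm{C_N}.\]
The order of this class divides $\mu_n$ by (a), and is divisible by $\mu_n$ by Lemma \ref{detect}.
\end{proof}

\begin{remark}
As $\mu_1=1$, the map $T_B$ is multiplicative for all $B$ when $\Gamma$ is free. For Bianchi groups the defect is killed by $2$. The arithmetic group of Example \ref{hilbert} has cohomological dimension $3$ and attains the bound $\mu_3=2$. We do not claim that the groups constructed in (b) are arithmetic.
\end{remark}

\section{Arbitrary coefficients and property (T)}\label{kazhdan}

We now drop the assumption on $B$. We show that a single coefficient algebra detects every relation that can fail, and then apply this to lattices.

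\subsection{Two facts about hyperbolic groups}\label{facts}
Let $H$ be a word-hyperbolic group. For a $C^*$-algebra $A$ put
\[J(A)=\ker\bigl(A\otimes_{\max}C_r^*H\to A\otimes_{\min}C^*_rH\bigr).\]
Left and right translation define a representation $\beta$ of $C^*_rH\otimes_{\max}C^*_rH$ on $\ell^2H$. The first fact is the Akemann--Ostrand property of hyperbolic groups: $\beta$ maps $J(C^*_rH)$ into the compact operators \cite{Sk,HG}. Skandalis used it with a Kazhdan projection to obtain nonzero classes in $K_0(J(C^*_rH))$; see \cite{Pusch} for a short account.

The second fact is \cite[Theorem 1.1]{BO}, applied to a non-elementary torsion-free hyperbolic group with property (T). For every nontrivial finitely presented torsion-free group $\Lambda$ there is an exact sequence
\[1\to N\to H\xrightarrow{q}\Lambda\to1,\]
in which $H$ is torsion-free and hyperbolic, $N$ has property (T), and $\Lambda\to\operatorname{Out}(N)$ is injective. In particular $N$ is nontrivial, hence infinite.

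\begin{proposition}\label{faithful}
Let $\Lambda$ be finitely presented and torsion-free. There is a $\Lambda$-algebra $D$ such that, for all $\xi\in R(\Lambda)$,
\[j_\Lambda(1_D\times\xi)=0\quad\Longrightarrow\quad\xi=0\text{ in }KK_0^\Lambda(\C,\C).\]
\end{proposition}

\begin{proof}
We may assume $\Lambda\neq1$. Take $H,N,q$ as above and put $D=C_0(\Lambda)\rtimes_rH$, where $H$ acts by left translation and $\Lambda$ by right translation. The group $H\times\Lambda$ acts transitively on $\Lambda$, with stabiliser the graph of $q$. So $D\rtimes_r\Lambda=C_0(\Lambda)\rtimes_r(H\times\Lambda)$ is Morita equivalent to $C^*_rH$, and $j_\Lambda(1_D\times\xi)$ corresponds to $j_H(q^*\xi)$. It suffices to construct an additive map
\[\theta:KK_0(C^*_rH,C_r^*H)\to KK_0(C^*\Lambda,\C)=KK_0^\Lambda(\C,\C)\]
with $\theta(j_H(q^*\rho))=[\rho]$ for each representation $\rho$ of finite image.

Both tensor products preserve split exact sequences, so $J$ does too. Also $J(A\otimes C)=J(A)\otimes C$ for nuclear $C$. Hence $A\mapsto KK_0(C^*\Lambda,J(A))$ is split exact, stable and homotopy invariant. By Higson's theorem \cite{Higson} it extends to an additive functor on the category $KK$.

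Let $p_N\in C^*N\subset C^*H$ be the Kazhdan projection. It is central in $C^*H$, and $p_Nu_h=p_N$ for $h\in N$. Define $\Delta:C^*H\to C_r^*H\otimes_{\max}C_r^*H$ by $u_h\mapsto u_h\otimes u_h$. Since $N$ is infinite, it fixes no nonzero vector of $\ell^2H\otimes\ell^2H$, so $\Delta(p_N)\in J(C^*_rH)$. We obtain a $*$-homomorphism
\[\kappa:C^*\Lambda\to J(C_r^*H),\qquad u_{q(h)}\mapsto\Delta(p_Nu_h).\]
Set $\theta(x)=\beta_*x_*[\kappa]$, regarding $\beta$ as a map from $J(C_r^*H)$ to the compact operators.

The representation $\beta\Delta$ is the conjugation representation on $\ell^2H$. Nontrivial elements of $H$ have cyclic centralisers, and the infinite Kazhdan group $N$ is not virtually cyclic. So every nontrivial element of $H$ has infinitely many $N$-conjugates. Consequently $\beta\kappa(u_\lambda)$ is the rank one projection $e$ onto $\C\delta_1$, for every $\lambda\in\Lambda$.

The class $j_H(q^*\rho)$ is given by the homomorphism $u_h\mapsto u_h\otimes\rho(q(h))$. As $q^*\rho$ is trivial on $N$, this homomorphism carries $\kappa$ to the map $u_\lambda\mapsto\kappa(u_\lambda)\otimes\rho(\lambda)$. Applying $\beta$ gives $u_\lambda\mapsto e\otimes\rho(\lambda)$, whose class is $[\rho]$.
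\end{proof}

\begin{theorem}\label{universal}
Let $\Gamma$ be finitely presented. There is an $S$-algebra $B_0$ such that the following are equivalent for $V\in\cR(\Gamma,S)$:
\begin{enumerate}
\item[(i)] $\Phi_{B_0}(V)=0$;
\item[(ii)] $\Phi_B(V)=0$ for every $S$-algebra $B$;
\item[(iii)] $V_{o,go}=0$ in $KK_0^{\Gamma_g}(\C,\C)$ for every $g\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{formula}(b) shows that (iii) implies (ii), which implies (i). Let $D_g$ be the algebra of Proposition \ref{faithful} for $\Gamma_g$. Put $B_g=\Ind_{\Gamma_g}^SD_g$ and $B_0=\bigoplus_{g\in S}B_g$.

If (i) holds, then $\Phi_{B_g}(V)=0$, since $B_g$ is an equivariant direct summand of $B_0$. The class $[E_V]\times1_{B_g}$ is induced from $[E_V]\times1_{D_g}$, so
\[j_{\Gamma_g}([E_V]\times1_{D_g})=0.\]
The points $o$ and $go$ are fixed by $\Gamma_g$. Compose on the left with the inclusion $\C\to C_0(\Omega)$ at $o$, and on the right with evaluation at $go$. This gives $j_{\Gamma_g}(V_{o,go}\times1_{D_g})=0$, and (iii) follows from Proposition \ref{faithful}.
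\end{proof}

When $\Gamma$ has property (T), the Kazhdan projection shows that \eqref{diagonal} has infinite order in $KK_0^\Gamma(\C,\C)$ if $\Gamma_g\neq\Gamma$. The next lemma covers lattices in groups where only one factor has property (T). Its first step is a familiar device from the rigidity theory of irreducible lattices; compare \cite{Shalom}.

\begin{lemma}\label{index}
Let $\Gamma$ be a lattice in a product $G=G_1\times G_2$ of connected Lie groups. Suppose that $G_2$ has property (T) and that $G_2\Gamma$ is dense in $G$. Then there is a homomorphism $KK_0^\Gamma(\C,\C)\to\Z$ which sends each representation $\rho$ of finite image to $\dim\rho^\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a Borel fundamental domain for $G/\Gamma$, of measure $1$. For a unitary representation $(\pi,\mathfrak H)$ of $\Gamma$, the induced representation consists of the functions $\phi:G\to\mathfrak H$ with $\phi(x\gamma)=\pi(\gamma)^{-1}\phi(x)$ that are square integrable on $\mathcal F$. We identify it with $L^2(\mathcal F,\mathfrak H)$. Let $I(\pi)$ be its subspace of $G_2$-fixed vectors, which is $G$-invariant.

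Convolving with $C_c(G)$ shows that continuous functions are dense in $I(\pi)$. For such a function, $\|\phi(x)\|$ is constant on $G_2\Gamma$ and hence on $G$. So evaluation at $1$ extends to an isometry $\varepsilon:I(\pi)\to\mathfrak H$, and each $\phi\in I(\pi)$ is represented by the function $x\mapsto\varepsilon(x^{-1}\phi)$. If $\phi_m\to0$ weakly in $I(\pi)$, these representatives are uniformly bounded and tend to $0$ weakly at every point. Dominated convergence now gives:
\begin{itemize}
\item[$(*)$] a bounded measurable field of compact operators over $\mathcal F$ restricts to a compact operator on $I(\pi)$.
\end{itemize}

Consider an even Fredholm module over $C^*\Gamma$. We may take it to consist of unitary representations $\pi_\pm$ and an operator $U:\mathfrak H_+\to\mathfrak H_-$ which is a unitary intertwiner modulo compact operators. Let $\widetilde U=1\otimes U$ on $L^2(\mathcal F,\mathfrak H_+)$, and let $p_\pm$ be the projections onto $I(\pi_\pm)$. For $h\in G_2$, the operator $h\widetilde Uh^{-1}-\widetilde U$ is a field of compact operators of the form $\pi_-(\gamma)U\pi_+(\gamma)^{-1}-U$. So if $\phi_m\to0$ weakly in $I(\pi_+)$, then $(*)$ gives
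\[\|h\widetilde U\phi_m-\widetilde U\phi_m\|\to0\qquad(h\in G_2).\]
By property (T), $p_-$ is a norm limit of operators $\int_{G_2}f(h)h\,dh$ with $f\in L^1(G_2)$ and $\int f=1$. A second use of dominated convergence gives $\|(1-p_-)\widetilde U\phi_m\|\to0$. Thus $(1-p_-)\widetilde Up_+$ is compact, and likewise $(1-p_+)\widetilde U^*p_-$ is compact. Applying $(*)$ to $1-U^*U$ and $1-UU^*$, we see that
\[p_-\widetilde Up_+:I(\pi_+)\to I(\pi_-)\]
is Fredholm, with parametrix $p_+\widetilde U^*p_-$.

Its index is additive, is invariant under unitary equivalence and operator homotopy, and vanishes when $U$ is a unitary intertwiner. It therefore defines a homomorphism on $K^0(C^*\Gamma)=KK_0^\Gamma(\C,\C)$; see \cite[Chapter 8]{HR}. A representation $\rho$ of finite image is sent to $\dim I(\rho)$. Since $G$ is connected, $G_2\ker\rho$ is still dense in $G$. So the continuous elements of $I(\rho)$ are constant, and $I(\rho)=\rho^\Gamma$.
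\end{proof}

\begin{theorem}\label{dichotomy}
Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $\Gamma\subset G$ be a torsion-free irreducible lattice, and let $n=\operatorname{cd}\Gamma$. Suppose that $S\subset G$ and that $\Gamma$ is not normal in $S$. The following are equivalent:
\begin{enumerate}
\item[(i)] $T_B\otimes\Q$ is a ring homomorphism for every $S$-algebra $B$;
\item[(ii)] $\mu_n\bigl(T_B(a)T_B(b)-T_B(ab)\bigr)=0$ for all $B$, $a$ and $b$;
\item[(iii)] every simple factor of $G$ is locally isomorphic to some $SO(m,1)$ or $SU(m,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (iii), $\Gamma$ has the Haagerup property \cite{CCJJV}, so (ii) holds by Theorem \ref{bound}. Clearly (ii) implies (i).

If (iii) fails, some simple factor $G_2$ has property (T) \cite{BHV}, and $G_2\Gamma$ is dense by irreducibility. As $\Gamma$ is not normal, there is $g\in S$ with $\Gamma_g\neq\Gamma$. The homomorphism of Lemma \ref{index} sends $\perm{\Gamma/\Gamma_g}$ to $1-[\Gamma:\Gamma_g]\neq0$. The lattice $\Gamma$ is finitely presented. By \eqref{diagonal} and Theorem \ref{universal}, the class $\Phi_{B_0}(\delta([g],[g^{-1}]))$ has infinite order, so (i) fails.
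\end{proof}

\section{Spherical Hecke modules}\label{spherical}

In this section we show that, for unramified Hecke algebras, the defect can be removed by modifying the operators.

\subsection{The arithmetic setting}
Let $\G$ be a simply connected semisimple group over $\Q$, none of whose $\Q$-simple factors is compact over $\R$. Let $K=\prod_pK_p\subset\G(\mathbf A_f)$ be a compact open subgroup such that $\Gamma=\G(\Q)\cap K$ is torsion-free, and put $n=\operatorname{cd}\Gamma$. Let $\Sigma$ be a set of primes at which $K_p$ is hyperspecial, and let
\[S=\{g\in\G(\Q):g\in K_p\text{ for all }p\notin\Sigma\}.\]
By strong approximation, $\Omega$ is the restricted product over $\Sigma$ of the sets $\Omega_p=\G(\Q_p)/K_p$, and
\[\Z[\Gamma,S]=\bigotimes_{p\in\Sigma}\cH_p,\qquad\cH_p=\Z[K_p,\G(\Q_p)].\]
We call $p\in\Sigma$ \emph{linear} if $\G_{\Q_p}$ is a product of groups $\operatorname{Res}_{E/\Q_p}SL_m$. If $\G$ is the restriction of scalars of $SL_m$ from a number field, every $p\in\Sigma$ is linear.

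Let $K_p^\ad$ be the hyperspecial subgroup of $\G^\ad(\Q_p)$ determined by $K_p$. Its preimage in $\G(\Q_p)$ is $K_p$. Define $\Omega_p^\ad\supset\Omega_p$ and $\cH_p^\ad$ accordingly. We use the standard structure of spherical Hecke rings \cite{Satake,Cartier}. They are commutative, with a basis $c_\lambda$ indexed by the dominant cocharacters of a maximal split torus, and $c_\lambda c_\nu=c_{\lambda+\nu}+{}$lower terms. For an unramified adjoint group these cocharacters form a free commutative monoid. Hence
\[\cH_p^\ad=\Z[t_1,\dots,t_r],\]
where the $t_i$ are the double cosets of its generators. This ring is graded by the finite abelian group $\G^\ad(\Q_p)/(\operatorname{im}\G(\Q_p))K_p^\ad$. By the Cartan decomposition, restriction of matrices to $\Omega_p\times\Omega_p$ identifies its part of degree zero with $\cH_p$.

Let $\cR_p$ and $\cR_p^\ad$ be the convolution rings of $\G(\Q_p)$-equivariant Hecke bundles on $\Omega_p$ and $\Omega_p^\ad$. Here all finite quotients of stabilisers are required to be continuous. The map $\iota$ and the ideals $\cN_n$ are defined as before.

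The first part of the next lemma restricts Hecke operators to the fixed points of an element of order prime to $p$. This is the idea of the Brauer homomorphism of Treumann and Venkatesh \cite{TV}, and a similar restriction is used for derived Hecke algebras in \cite{Ven}.

\begin{lemma}\label{commute}
Let $p\in\Sigma$.
\begin{enumerate}
\item[(a)] If $p>n/2+1$, then $\iota(a)*\iota(b)-\iota(b)*\iota(a)\in\cN_n$ for all $a,b\in\cH_p^\ad$.
\item[(b)] If $p$ is linear, then $\iota(t_1),\dots,\iota(t_r)$ commute in $\cR_p^\ad$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $a$ and $b$ to be double cosets. The fibre of the commutator at $(x,z)$ is $[\C Y]-[\C Y']$, where $Y$ and $Y'$ are the sets \eqref{fibres} for the two orders of multiplication. They have the same cardinality, so the fibre is $\perm Y-\perm{Y'}$.

(a) The stabiliser of $(x,z)$ in $\G(\Q_p)$ is a profinite group with an open pro-$p$ subgroup. For $\ell\neq p$ its Sylow pro-$\ell$ subgroups are finite. So every element of $\ell$-power order in a finite quotient lifts to an element $\gamma$ of $\ell$-power order. By Lemma \ref{null}(b) it suffices to show that $|Y^\gamma|=|Y'^\gamma|$ for such $\gamma$.

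After conjugating by $\G^\ad(\Q_p)$ we may assume that $x$ is the base point, so that $\gamma\in K_p$. The centraliser of $\gamma$ in $\G$ is connected, as $\G$ is simply connected. Its image $\mathbf I$ in $\G^\ad$ is the identity component of the centraliser of the image of $\gamma$. For each root $\alpha$, the value $\alpha(\gamma)$ is a root of unity of order prime to $p$, so $1-\alpha(\gamma)$ is zero or a unit. Under this condition, \cite[Proposition 7.1]{Kot}, applied to $\G^\ad$ and to $\G$, gives two facts:
\begin{itemize}
\item $\mathbf I$ is unramified, and $\mathbf I(\Q_p)\cap K_p^\ad$ is hyperspecial in $\mathbf I(\Q_p)$;
\item every element of $K_p$ conjugate to $\gamma$ under $\G(\overline\Q_p)$ is conjugate to it under $K_p$.
\end{itemize}
Suppose that $\gamma$ fixes $hK_p^\ad$. Then $h^{-1}\gamma h\in K_p$, so $h^{-1}\gamma h=c^{-1}\gamma c$ for some $c\in K_p$. The element $hc^{-1}$ of $\G^\ad(\Q_p)$ fixes $\gamma\in\G$ under conjugation, and so lies in $\mathbf I(\Q_p)$. Therefore
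\[(\Omega_p^\ad)^\gamma=\mathbf I(\Q_p)/(\mathbf I(\Q_p)\cap K_p^\ad).\]
The restrictions of the matrices $a$ and $b$ to this set belong to the spherical Hecke ring of $\mathbf I$, so they commute. The $(x,z)$ entries of their two products are $|Y^\gamma|$ and $|Y'^\gamma|$.

(b) Generators from different factors commute, so we consider a single group $SL_m(E)$. Let $\varpi$ be a uniformiser of $E$ and $\mathbf k$ its residue field. The set $\Omega_p^\ad$ consists of homothety classes of lattices, and $t_i$ relates $L$ to the lattices $L'\subset L$ with $L/L'\cong\mathbf k^i$.

Take $a=t_i$ and $b=t_j$, and suppose that $Y\neq\emptyset$. Then $x$ and $z$ are represented by lattices $L\supset L''$ with
\[L/L''\cong(\cO_E/\varpi^2)^d\oplus\mathbf k^w,\qquad2d+w=i+j.\]
The points of $Y$ and $Y'$ are the lattices of colength $i$ and $j$ in $L$, respectively, that lie between $\varpi L+L''$ and $L\cap\varpi^{-1}L''$. The quotient $W$ of these two lattices is a $\mathbf k$-vector space of dimension $w$, and $L\cap\varpi^{-1}L''$ has colength $d$ in $L$. So $Y$ and $Y'$ are the Grassmannians of subspaces of $W$ of codimensions $i-d$ and $j-d$, and these numbers add up to $w$. Every element of $GL(W)$ is conjugate to its transpose, so it has equally many fixed points on the two Grassmannians. Hence $\C Y\cong\C Y'$ as representations of the stabiliser of $(x,z)$.
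\end{proof}

\begin{theorem}\label{integral}
There is an additive map $\sigma:\Z[\Gamma,S]\to\cR(\Gamma,S)$ with $\dim\sigma(a)=a$, such that the maps
\[\widetilde T_B=\Phi_B\circ\sigma:\Z[\Gamma,S]\to KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)\]
have the following properties.
\begin{enumerate}
\item[(a)] They are natural: $\widetilde T_A(a)\,j_\Gamma(x)=j_\Gamma(x)\,\widetilde T_B(a)$ for all $x\in KK^S_*(A,B)$.
\item[(b)] If $B$ is $KK$-proper, then $\mu_n(\widetilde T_B-T_B)=0$.
\item[(c)] If every prime in $\Sigma$ is linear, then $\widetilde T_B$ is a unital ring homomorphism for every $B$.
\item[(d)] If every prime in $\Sigma$ is linear or greater than $n/2+1$, then $\widetilde T_B$ is a unital ring homomorphism for every $KK$-proper $B$.
\end{enumerate}
Moreover, if every prime in $\Sigma$ is greater than $n/2+1$ and $B$ is $KK$-proper, then the unmodified operators $[T_g]$, $g\in S$, commute with each other.
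\end{theorem}

\begin{proof}
Define an additive map $\cH_p^\ad\to\cR_p^\ad$ on monomials by
\[t_1^{e_1}\cdots t_r^{e_r}\mapsto\iota(t_1)^{*e_1}*\cdots*\iota(t_r)^{*e_r}.\]
It is a section of $\dim$ and preserves the grading. By Lemma \ref{commute} it is multiplicative if $p$ is linear, and multiplicative modulo $\cN_n$ if $p>n/2+1$. On bundles of degree zero, restriction to $\Omega_p\times\Omega_p$ respects convolution. So we obtain a map $\sigma_p:\cH_p\to\cR_p$ with the same properties.

Taking exterior tensor products and restricting the action to $S$ defines a ring homomorphism $\bigotimes_p\cR_p\to\cR(\Gamma,S)$. It sends the ideal $\cN_n$ of each factor into $\cN_n$. Let $\sigma$ be its composition with $\bigotimes_p\sigma_p$. Then $\sigma$ is multiplicative in case (c), and multiplicative modulo $\cN_n$ in case (d). Now (a), (c) and (d) follow from Theorem \ref{formula} and Proposition \ref{kill}.

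The fibres of $\sigma(a)-\iota(a)$ are virtual permutation representations of dimension zero, that is, integral combinations of classes $\perm Y$. So (b) follows from Lemma \ref{null}(a) and Proposition \ref{kill}. For the last assertion, each $\iota[g]$ is an exterior product of local bundles, and these commute modulo $\cN_n$ by Lemma \ref{commute}(a).
\end{proof}

\begin{example}
Let $\overline X$ be the Borel--Serre partial compactification of the symmetric space $X$ of $\G(\R)$, and let $M=\Gamma\backslash X$. The algebras $C_0(X)$, $C_0(\overline X)$ and $C_0(\partial\overline X)$ are proper. So under the hypothesis of (d), the groups $K^*(M)$, $K^*(\overline M)$ and $K^*(\partial\overline M)$ are modules over $\Z[\Gamma,S]$, torsion included. By Theorem \ref{formula}(b), each operator is a sum of compositions of a pull-back, multiplication by a flat bundle, and a transfer. Multiplication by a bundle acts through its rank on the second page of the Atiyah--Hirzebruch spectral sequence. As $\dim\sigma(a)=a$, the induced action on integral cohomology is the classical one.

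For torsion-free congruence subgroups $\G(\Q)\cap K$ of $SL_2$ over an imaginary quadratic field, part (c) applies at all hyperspecial primes. It makes the $K$-theory and $K$-homology of $C^*_r(\Gamma)$ and of $C(\partial\mathbf H_3)\rtimes_r\Gamma$ into integral Hecke modules.
\end{example}

\end{document}
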